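# A short proof of anticoncentration for random spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee proved that a uniformly random spanning tree of a connected, almost regular $n$-vertex graph of large degree is isomorphic to any given tree with probability at most $e^{-n/2000}$. We give a short, self-contained proof with better constants. The main step is that an $n$-vertex tree has at most $6n(3\Delta/4)^{n-1}$ embeddings into an $n$-vertex graph of maximum degree $\Delta$. This follows from one double count and the AM–GM inequality, by embedding the tree greedily in one of two opposite depth-first orders.

## 1. Introduction

Graphs are finite and simple, and logarithms are natural. We write $\delta$ and $\Delta$ for the minimum and maximum degree of a graph $G$, and $\tau(G)$ for its number of spanning trees. An *embedding* of a tree $T$ in $G$ is an injection $V(T)\to V(G)$ that maps edges to edges, and $\operatorname{inj}(T,G)$ is the number of embeddings. If $G$ is connected and $\mathcal T$ is a uniformly random spanning tree of $G$, then

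$$
\Pr[\mathcal T\cong T]\le \frac{\operatorname{inj}(T,G)}{\tau(G)}. \tag{1}
$$

Our aim is a simple proof of the following theorem.

**Theorem A** (Lee [9, Theorems 1.4 and 1.5]). *There is $d_0$ such that the following holds for all $d\ge d_0$. Let $G$ be a connected $n$-vertex graph with all degrees in $[(1-10^{-10})d,\,(1+10^{-10})d]$. Then $\Pr[\mathcal T\cong T]\le e^{-n/2000}$ for every $n$-vertex tree $T$. In particular, $G$ has at least $e^{n/2000}$ pairwise non-isomorphic spanning trees.*

### Previous proofs

By classical results of Alon [1] and Kostochka [8], the denominator in (1) is roughly $d^n$. The difficulty is to improve the trivial bound $\operatorname{inj}(T,G)\le n\Delta^{n-1}$ by an exponential factor, uniformly in $T$.

* Lee [9] distinguishes two cases. For trees with few leaves, he analyses a balls-into-bins model using first and second moments and Talagrand's inequality. For trees with many leaves, he uses the Brégman–Minc inequality.
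* Bitonti, Michel and Scott [4] proved the bound $n^{-\Omega(\delta)}$ with no regularity assumption, for large $\delta$ and $n$ large in terms of $\delta$. Their Lemma 2.1 treats trees with few leaves quickly, by McDiarmid's inequality. Combining it with Lee's second case gives the shortest previous route to Theorem A that we know. That route still needs two cases, a concentration inequality and Brégman–Minc.
* Beke, Bošković, Kamčev and Wang [3] proved the asymptotically optimal bound $\operatorname{inj}(T,G)\le(\Delta/e)^ne^{o_\Delta(1)n}$. They peel $T$ into layers, apply Brégman–Minc to each layer, and combine the estimates by an entropy argument with a sparse random fingerprint.

For regular graphs of large degree, Beke [2] has also shown that the number of isomorphism classes is $(\alpha-o_d(1))^n$, where $\alpha\approx2.956$ is Otter's constant. That result does not bound the probability of a single class.

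### What is new

Our main contribution is an elementary proof of the following inequality.

**Theorem 1.** *Let $n\ge2$, let $T$ be an $n$-vertex tree, and let $G$ be an $n$-vertex graph of maximum degree $\Delta$. Then*

$$
\operatorname{inj}(T,G)\le 6n\left(\frac{3\Delta}{4}\right)^{n-1}.
$$

The proof, in Section 2, treats all trees at once. It uses no concentration inequality, no permanent bound and no entropy, and it has no parameters to choose.

Theorem A follows immediately from (1), Theorem 1 and the Alon–Kostochka bound, on which the earlier proofs also rely. In Section 3 we prove the version of that bound that we need, so no external result is used. This also gives explicit constants.

**Theorem 2.** *Let $G$ be a connected $n$-vertex graph with $\delta\ge1000$ and $\Delta\le1.1\,\delta$. Then $\Pr[\mathcal T\cong T]\le e^{-n/100}$ for every $n$-vertex tree $T$. In particular, $G$ has at least $e^{n/100}$ pairwise non-isomorphic spanning trees.*

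Theorem 2 contains Theorem A, with $d_0=1001$.

The constant $3/4$ in Theorem 1 is weaker than the optimal constant $1/e$ of [3]. Section 4, which is not needed for Theorem A, shows that adding weights to our greedy process gives a short proof of that result too.

## 2. Proof of Theorem 1

We describe a random process that outputs each embedding with large probability. Counting through a random greedy process is a classical idea; see, for example, Knuth [7]. The new point is the choice of order.

**Two orders.** Root $T$ at a vertex $r$, and write $v^-$ for the parent of a vertex $v\ne r$. Arrange the children of each vertex from left to right. Let $\le_1$ be the order in which depth-first search discovers the vertices when it takes children from left to right. Let $\le_2$ be the order when it takes them from right to left.

In both orders, ancestors precede their descendants. If neither of two vertices is an ancestor of the other, they lie in different branches at their last common ancestor, so the two orders disagree on them. Hence

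$$
w\ge_1 v\ \text{ and }\ w\ge_2 v\quad\Longleftrightarrow\quad w\text{ is }v\text{ or a descendant of }v. \tag{2}
$$

(This is the standard proof that the ancestor order of a rooted tree has dimension at most two.)

**The process.** Choose $i\in\{1,2\}$ uniformly at random, and map $r$ to a uniformly random vertex of $G$. Go through the other vertices of $T$ in the order $\le_i$, mapping each $v$ to a uniformly random unused neighbour of the image of $v^-$. If there is no such neighbour, stop with no output.

Fix an embedding $\varphi$. It is a bijection, so we use it to identify $V(T)$ with $V(G)$. If the process has agreed with $\varphi$ before it reaches $v$, then its set of options for $v$ is

$$
A_i(v)=\{w\in N_G(v^-):\ w\ge_i v\},
$$

which contains $v$. So the probability that it outputs $\varphi$ is

$$
\Pr[\varphi]=\frac1{2n}\sum_{i=1}^2\ \prod_{v\ne r}\frac1{|A_i(v)|}. \tag{3}
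$$

**The double count.** Let $w\in A_1(v)\cap A_2(v)$. Then $v^-w$ is an edge of $G$, and by (2), $w$ is $v$ or a descendant of $v$. This edge determines the pair $(v,w)$: the vertex $v^-$ is the end nearer to the root of $T$, and $v$ is the next vertex on the path in $T$ from $v^-$ to $w$. So there are at most $|E(G)|\le\Delta n/2$ such pairs. Also $|A_1(v)\cup A_2(v)|\le|N_G(v^-)|\le\Delta$. Therefore

$$
\sum_{v\ne r}\bigl(|A_1(v)|+|A_2(v)|\bigr)
=\sum_{v\ne r}|A_1(v)\cup A_2(v)|+\sum_{v\ne r}|A_1(v)\cap A_2(v)|
\le \frac32\,\Delta n .
$$

Thus $\sum_{v\ne r}|A_i(v)|\le\frac34\Delta n$ for some $i\in\{1,2\}$. For this $i$, the AM–GM inequality gives

$$
\prod_{v\ne r}|A_i(v)|\le\left(\frac{3\Delta}{4}\cdot\frac n{n-1}\right)^{n-1}\le 3\left(\frac{3\Delta}4\right)^{n-1}.
$$

By (3), every embedding is output with probability at least $1/\bigl(6n(3\Delta/4)^{n-1}\bigr)$. These probabilities sum to at most $1$, which proves the theorem. $\qquad\blacksquare$

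## 3. Proof of Theorem 2

The next lemma is an explicit form of the Alon–Kostochka bound [1, 8]. The proof follows Alon's random-mapping argument.

**Lemma 3.** *Every connected graph $G$ on $n\ge2$ vertices satisfies*

$$
\tau(G)\ge\delta^n\exp\left(-\frac{3(1+\log\delta)\log\Delta+2}{\delta}\,n\right).
$$

*Proof.* Let $\mathcal F$ be the set of maps $f:V(G)\to V(G)$ with $f(v)\in N_G(v)$ for all $v$, so $|\mathcal F|\ge\delta^n$. Let $c(f)$ be the number of cycles of $f$, including those of length two.

Choose $f\in\mathcal F$ uniformly. Given that $v,f(v),\dots,f^{j-1}(v)$ are distinct, we have $f^j(v)=v$ with probability at most $1/\delta$. So the expected number of cycles of length $j$ is at most $n/(j\delta)$. The cycles are disjoint, so at most $n/\delta$ of them are longer than $\delta$. Hence

$$
\mathbb E\,c(f)\le\frac n\delta\Bigl(1+\sum_{j=2}^{\delta}\frac1j\Bigr)\le\mu:=\frac{(1+\log\delta)\,n}{\delta}.
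$$

If $f$ has $c$ cycles, choose a set $U$ consisting of one vertex from each. The edges $vf(v)$ with $v\notin U$ form a spanning forest with $c$ components, in which $f$ points towards $U$. Add $c-1$ edges of $G$ to obtain a spanning tree. We can recover $f$ from this tree, the set of added edges, the set $U$, and the values of $f$ on $U$. So the number of maps with $c$ cycles is at most

$$
\tau(G)\binom{n-1}{c-1}\binom nc\Delta^c\le\tau(G)\binom nc^2\Delta^c .
$$

Using Jensen's inequality in the first step, we get

$$
\delta^n\Delta^{-3\mu}\le\sum_{f\in\mathcal F}\Delta^{-3c(f)}
\le\tau(G)\sum_c\binom nc^2\Delta^{-2c}
\le\tau(G)\Bigl(1+\frac1\Delta\Bigr)^{2n}\le\tau(G)\,e^{2n/\delta}. \qquad\blacksquare
$$

*Proof of Theorem 2.* The bound in Theorem 1 equals $(8n/\Delta)(3\Delta/4)^n$, which is at most $e^{8n/\delta}(3\Delta/4)^n$. So (1) and Lemma 3 give

$$
\frac1n\log\Pr[\mathcal T\cong T]\le\log\frac{3\Delta}{4\delta}+\frac{3(1+\log\delta)\log\Delta+10}{\delta}. \tag{4}
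$$

The first term is at most $\log0.825<-0.19$. The second is at most $\bigl(3(1+\log\delta)\log(1.1\delta)+10\bigr)/\delta$. This expression is decreasing for $\delta\ge1000$, and at $\delta=1000$ it equals $0.176\ldots<0.18$. Hence $\Pr[\mathcal T\cong T]\le e^{-n/100}$.

The probabilities of the isomorphism classes sum to $1$, so there are at least $e^{n/100}$ classes. $\qquad\blacksquare$

This completes the proof of Theorem A. Inequality (4) holds for every connected graph with at least two vertices. It therefore gives exponential anticoncentration whenever $\Delta/\delta$ is at most a constant less than $4/3$ and $\delta$ is large enough.

## 4. Supplement: the optimal constant

We now reprove the main theorem of [3], with the same error term, without Brégman–Minc or a decomposition of $T$. Together with Lemma 3, it gives $\Pr[\mathcal T\cong T]\le e^{-(1-o_d(1))n}$ for connected $d$-regular graphs. This was conjectured in [9] and first proved in [3].

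**Theorem 4** (Beke, Bošković, Kamčev and Wang [3]). *Let $T$ be an $n$-vertex tree and $G$ an $n$-vertex graph of maximum degree $\Delta\ge2$. Put $\varepsilon=(\log^2\Delta/\Delta)^{1/3}$. Then $\operatorname{inj}(T,G)\le(\Delta/e)^ne^{O(\varepsilon n)}$, with an absolute implied constant.*

The idea is to make the greedy process favour vertices of $G$ that have few remaining chances to be chosen. Weights of this kind appear in the permanent algorithms of Huber [5] and Huber and Law [6]. Here the number of chances is not known in advance, so the process guesses it from a sparse sample. This last device is the fingerprint of [3].

*Proof.* For bounded $\Delta$ the claim follows from Theorem 1, so assume that $\Delta$ is large. Write $u_+=\max(u,0)$, and put

$$
s=\lceil\varepsilon\Delta\rceil,\qquad t=\lfloor\varepsilon^{-1}\log\Delta\rfloor .
$$

Then $\varepsilon s/t\ge\log\Delta$ and $3\le t\le\varepsilon\Delta$. Both $1/s$ and $(\log t)/t$ are $O(\varepsilon)$. So is $(1+\log n)/n$, because $n>\Delta$.

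**The process.** Choose independent integers $z(y)\ge0$ for $y\in V(G)$, with $\Pr[z(y)=k]=(1-1/t)\,t^{-k}$. For $x\in V(G)$ and $j\ge0$ put

$$
b(x)=s+t\sum_{y\in N_G(x)}z(y),\qquad g_x(j)=s+(b(x)-j)_+ .
$$

Map $r$ to a uniformly random vertex, and continue as in Section 2 in the order $\le_1$, but now choose among the options with probability proportional to weight. An option $x$ has weight $1/g_x(j)$, where $j$ is the number of earlier non-root steps at which $x$ was an option.

**The probability of an embedding.** Fix an embedding $\varphi$, and identify $V(T)$ with $V(G)$ as before. Let

$$
R(x)=|\{v\ne r:\ x\in N_G(v^-)\}|,\qquad\text{so that}\qquad\sum_xR(x)\le\Delta n.
$$

Fix $z$ and consider the run that produces $\varphi$. Each $x\ne r$ is passed over as an option some number $k_x\le R(x)$ of times, and is then chosen. Let $W_v$ be the total weight of the options at step $v$. Then

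$$
\Pr[\varphi\mid z]=\frac1n\prod_{v\ne r}\frac1{g_v(k_v)\,W_v},
\qquad
\sum_{v\ne r}W_v=\sum_{x\ne r}\sum_{j=0}^{k_x}\frac1{g_x(j)} .
$$

For $j<\min(k_x,b(x))$ we have $g_x(j+1)=g_x(j)-1$, so $1/g_x(j)\le\log\bigl(g_x(j)/g_x(j+1)\bigr)$. These bounds telescope. The other $1+(k_x-b(x))_+$ terms of the inner sum are each at most $1/s$. Thus

$$
\sum_{j=0}^{k_x}\frac1{g_x(j)}\le\log\frac{s+b(x)}{g_x(k_x)}+\frac{1+(R(x)-b(x))_+}{s}.
$$

When we apply $\log W_v\le W_v-1$, the terms $\log g_x(k_x)$ cancel. Moreover $\Pr[\varphi]\ge\Pr[z]\Pr[\varphi\mid z]$, and $-\log\Pr[z]\le 2n/t+(\log t)\sum_yz(y)$. So for **every** $z$,

$$
-\log\Pr[\varphi]\le-n+O(\varepsilon n)+(\log t)\sum_yz(y)+\sum_x\log\bigl(s+b(x)\bigr)+\frac1s\sum_x\bigl(R(x)-b(x)\bigr)_+ . \tag{5}
$$

Here the sums run over all of $V(G)$, which is allowed because the terms for $x=r$ are nonnegative. The $O(\varepsilon n)$ term is $1+\log n+2n/t+n/s$.

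**A good choice of $z$.** We average (5) over a distribution of $z$ that depends on $\varphi$. Mark each $v\ne r$ independently with probability $p=(1+\varepsilon)/t$, and let $z(y)$ be the number of marked children of $y$. Then $b(x)=s+tB_x$, where $B_x\sim\operatorname{Bin}(R(x),p)$. We bound the expectations of the last three terms of (5).

* The first has expectation at most $pn\log t=O(\varepsilon n)$.
* By concavity, the second has expectation at most $n\log\bigl(2s+(1+\varepsilon)\Delta\bigr)=n\log\Delta+O(\varepsilon n)$.
* For the third, the inequality $1-e^{-\varepsilon}\ge\varepsilon/(1+\varepsilon)$ gives
$$
\mathbb E\,e^{-\varepsilon B_x}=\bigl(1-p(1-e^{-\varepsilon})\bigr)^{R(x)}\le e^{-\varepsilon R(x)/t}.
$$
Since $u_+\le(t/\varepsilon)e^{\varepsilon u/t}$ for all real $u$, it follows that
$$
\mathbb E\bigl(R(x)-b(x)\bigr)_+\le\frac t\varepsilon\,e^{-\varepsilon s/t}\le\frac t{\varepsilon\Delta}\le1 .
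$$
So the third term has expectation at most $n/s=O(\varepsilon n)$.

Hence $-\log\Pr[\varphi]\le n\log(\Delta/e)+O(\varepsilon n)$ for every embedding $\varphi$. These probabilities sum to at most $1$, which proves the theorem. $\qquad\blacksquare$
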